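\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\mmax}{\mu_{max}}
\newcommand{\zmin}{\zeta_{min}}
\DeclareMathOperator{\codim}{codim}
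\DeclareMathOperator{\ord}{ord}

\title[Minimal slopes in arbitrary characteristic]{Minimal slopes and the Nakai criterion for the $J$-equation in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algebraic theory of stability for the $J$-equation, valid on projective varieties of any dimension, with any singularities and in any characteristic. We prove that slope semi-stability is equivalent to semi-stability for all test configurations, and to equality of the slope with the minimal slope. Slope stability is equivalent to uniform stability. In the unstable case the maximal slope is attained by finitely many subvarieties, and the minimal slope is approached by stable modifications. The two extreme slopes are the sharp constants in an asymptotic hyperplane restriction theorem for linear series. We also prove a semi-stable reduction theorem, which solves the non-Archimedean $J$-equation up to an arbitrarily small error.
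\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

We work over an algebraically closed field $\kk$ of arbitrary characteristic. A variety is an integral projective $\kk$-scheme, and $X$ is a variety of dimension $n\geq1$. It need not be smooth or normal. A class is an element of $N^1(X)_\RR$.

The positivity theory behind the complex Monge--Amp\`ere equation was algebraic before it was analytic. The Nakai--Moishezon criterion holds over every field, and the volume of a line bundle counts its sections. The K\"ahler form of the criterion came much later \cite{DemPa}. For Donaldson's $J$-equation \cite{Don},
$$n\,\chi^{n-1}\wedge\omega=\mu\,\chi^n,$$
the analytic theory came first. Lejmi and Sz\'ekelyhidi \cite{LS} proposed two criteria for its solvability, one using subvarieties and one using test configurations. G.~Chen \cite{Ch} proved their uniform versions. Datar--Pingali \cite{DP} and Song \cite{So} then removed the uniformity from the first criterion.

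For unstable classes, Datar, Mete and Song \cite{DMS} introduced a minimal slope. They conjectured that it detects semi-stability and that the equation has a canonical weak solution at this slope. On compact K\"ahler manifolds these conjectures were proved by Fu \cite{Fu} and Liu \cite{Liu2} respectively. See \cite{BCS} for more general equations.

Several consequences of these results concern intersection numbers alone. Hattori \cite{Ha} proved the equivalence of the two semi-stability conditions algebraically for surfaces. In higher dimensions, the general proofs that we know all solve a nonlinear equation on a complex manifold. In this paper we show that these statements come from the Harder--Narasimhan filtration of a space of sections. This proves them on every projective variety, and it identifies what the extreme slopes count.

\subsection{The $J$-equation}

Let $L$ be an ample class and $H$ a nef class. The slope of a $p$-dimensional subvariety $Z\subset X$ is
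$$\mu(Z)=\mu(Z,L)=p\,\frac{L^{p-1}\cdot H\cdot Z}{L^p\cdot Z},$$
and points have slope zero. We put $\mu=\mu(X)$ and $\mmax=\sup_Z\mu(Z)$, where $Z=X$ is allowed. Pull-backs of $H$ are again denoted by $H$.

\begin{defn}
The triple $(X,L,H)$ is $J$-slope semi-stable if $\mmax=\mu$. It is $J$-slope stable if $\mu(Z)<\mu$ for all $Z\neq X$.

A modification of $(X,L)$ is a pair $(X',L')$, where $\pi:X'\to X$ is a birational morphism of varieties, $L'=\pi^*L-E$ is big and nef, and $E$ is an effective $\RR$-Cartier divisor. The minimal slope is $\zmin=\inf\mu(X',L')$, taken over all modifications.
\end{defn}

We describe a test configuration by a $\mathbb G_m$-equivariant birational morphism of varieties $\sX\to X\times\PP^1$, which is an isomorphism over $\PP^1\setminus\{0\}$, and a class $\sL=L+D$. Here $D$ is an $\RR$-Cartier divisor supported on $\sX_0$, and $\sL+a\sX_0$ is required to be nef for large $a$. Every ample test configuration has a pull-back of this form. Set
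$$\sJ_H(\sX,\sL)=\frac1{L^n}\Big(\sL^n\cdot H-\frac{\mu}{n+1}\sL^{n+1}\Big).$$
This is linear in $H$, and $\sJ_L$ is the norm $I^{NA}-J^{NA}$ of \cite{BHJ}. The triple is \emph{uniformly $J$-stable} if $\sJ_H\geq\delta\sJ_L$ on all test configurations, for some $\delta>0$.

\begin{thm}\label{thm:nakai}
Let $L$ and $H$ be ample classes on a variety $X$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $(X,L,H)$ is $J$-slope semi-stable;
\item $\zmin=\mu$;
\item $\sJ_H\geq0$ on all test configurations.
\end{enumerate}
\item $(X,L,H)$ is $J$-slope stable if and only if it is uniformly $J$-stable.
\end{enumerate}
\end{thm}

Thus the two criteria of \cite{LS} agree in the semi-stable and uniform senses on every variety, and \cite[Conjecture 2.14]{DMS} holds there. For complex manifolds the theorem follows from the works cited above.

Here is one use of the singular case. Let $X$ be a complex log canonical variety with $K_X$ ample, and let $L$ be an ample line bundle. The non-Archimedean Mabuchi functional is $\sJ_{K_X}$ plus an entropy term, which is nonnegative for such $X$ \cite{BHJ}. So $J$-slope stability of $(X,L,K_X)$ implies uniform K-stability of $(X,L)$.

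The next theorem makes no stability assumption.

\begin{thm}\label{thm:unstable}
Let $L$ and $H$ be ample classes on a variety $X$.
\begin{enumerate}
\item There is $\delta>0$ such that only finitely many subvarieties satisfy $\mu(Z)>\mmax-\delta$. In particular $\mmax$ is attained.
\item For every $\delta>0$ there is a modification $(X',L')$, with $L'$ ample, such that $(X',L',H)$ is $J$-slope stable and $\mu(X',L')\leq\zmin+\delta$.
\end{enumerate}
\end{thm}

Closely related finiteness theorems on K\"ahler manifolds are proved in \cite{Liu1,SSD}. For algebraic classes, part (2) confirms the expectation of \cite[\S2.3]{DMS} that semi-stable modifications suffice to compute $\zmin$. On K\"ahler manifolds, Liu \cite{Liu2} constructs minimizing modifications whose stability thresholds tend to zero.

\subsection{Linear series and degenerations}

The following two results are, as far as we know, new also for complex manifolds. For a subspace $V\subset H^0(X,L^k)$ and a divisor $D$, let $V|_D$ be the image of $V$ in $H^0(D,L^k)$.

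\begin{thm}\label{thm:green}
Let $L$ be an ample and $H$ a very ample line bundle on $X$. Then
$$\mmax=\lim_{k\to\infty}k\max_{V}\frac{\codim V|_D}{\codim V},\qquad
\zmin=\lim_{k\to\infty}k\min_{V}\frac{\dim V|_D}{\dim V}.$$
Here $V$ runs over the proper, respectively the nonzero, subspaces of $H^0(X,L^k)$, and $D\in|H|$ is general with respect to $V$.
\end{thm}

For $L=H=\sO_{\PP^n}(1)$, the first formula follows from Green's hyperplane restriction theorem \cite{Gr}. In general it says that $J$-slope semi-stability is exactly the condition for $V=0$ to be asymptotically extremal in Green's problem.

Now let $\fo=\kk[[\varpi]]$, with fraction field $F$. A model of a projective $F$-scheme is a flat projective $\fo$-scheme with that generic fibre.

\begin{thm}\label{thm:reduction}
Let $X$ be a geometrically integral projective $F$-scheme of dimension $n$, with an ample line bundle $L$. Let $\sH$ be a globally generated line bundle on a model $\sX$, and let $\mmax$ be the maximal slope of $(X_{\bar F},L,\sH|_X)$. Fix $\delta>0$. After a finite extension of $F$, there are a model $\sX'\to\sX$ and an ample $\QQ$-line bundle $\sL$ on $\sX'$ extending $L$ such that
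$$p\,\sL^{p-1}\cdot\sH\cdot Z\leq(\mmax+\delta)\,\sL^p\cdot Z$$
for every $p\geq1$ and every $p$-dimensional subvariety $Z$ of the special fibre.
\end{thm}

Specialization of cycles shows that $\mmax$ cannot be lowered. Suppose that the generic fibre is semi-stable, and write the special fibre as a cycle $\sum m_iE_i$. The numbers $m_i(n\sL^{n-1}\cdot\sH-\mu\sL^n)\cdot E_i$ add up to zero, so the theorem gives
$$\sum_im_i\,\big|(n\sL^{n-1}\cdot\sH-\mu\sL^n)\cdot E_i\big|\leq2\delta L^n .$$
In terms of Chambert-Loir's measures \cite{CL}, the metric defined by $\sL$ solves
$$n\,c_1(\sL)^{n-1}\wedge c_1(\sH)=\mu\,c_1(\sL)^n$$
on the Berkovich space of $X$, with an error of total variation at most $2\delta L^n$. We do not prove that these metrics converge as $\delta\to0$.

\subsection{Other Hessian equations}

Even for the $J$-equation, our proofs need the polynomials of the generalized Monge--Amp\`ere equations of \cite{DP}. Fix a nef class $H$ and
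$$\Ga=c_1H+c_2H^2+\dots+c_nH^n,\qquad c_j\geq0 .$$
For a nef class $L$, a subvariety $Z$ and $c\geq0$, put
$$v(Z,L)=\int_Ze^L,\qquad P_c(Z,L)=\int_Z(c-\Ga)e^L,$$
where $\int_Z$ selects the terms of degree $\dim Z$. When $v(Z,L)>0$, let $\mu(Z,L)=\int_Z\Ga e^L/v(Z,L)$. Set
$$\mmax(X,L)=\inf\{c\geq0: P_c(Z,L)\geq0\text{ for all }Z\subset X\}\in[0,\infty].$$
For ample $L$ this is $\sup_Z\mu(Z,L)$. The $J$-equation is the case $\Ga=H$.

\begin{thm}\label{thm:general}
For every such $\Ga$ the following hold.
\begin{enumerate}
\item (Convexity) $\mmax(X,\cdot)$ is convex on the nef cone.
\item (Comparison) Let $\pi:X'\to X$ be a birational morphism of varieties. Let $L$ and $L'$ be nef classes on $X$ and $X'$, with $\pi^*L-L'$ pseudoeffective. If $c\geq\mmax(X,L)$, then $P_c(X',L')\leq P_c(X,L)$.
\item (Existence) If $L$ is ample and $\delta>0$, there is a modification $(X',L')$ with $L'$ ample and $\mmax(X',L')\leq\mu(X,L)+\delta$.
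\end{enumerate}
\end{thm}

This includes the deformed Hermitian--Yang--Mills polynomial for angles $\theta\in(0,\pi)$ with $(n-1)\theta\leq\pi$. Indeed, take $L=\alpha-(\cot\theta)H$ and $c_j=\sin((j-1)\theta)/(j!\sin^{j+1}\theta)$. Then
$$p!\,P_1(Z,L)=\big(\mathrm{Re}-\cot\theta\,\mathrm{Im}\big)(\alpha+\sqrt{-1}H)^p\cdot Z .$$
Our method does not reach the full supercritical range of angles, or transcendental classes.

The idea of the proofs is to filter $H^0(X,L^k)$ by the order of vanishing along a \emph{generic} member of $|H|$, truncated at $\vep k$. This filtration is multiplicative, and its slope tends to the $J$-slope as $\vep\to0$. The tensor product theorem of Faltings--W\"ustholz \cite{FW} and Totaro \cite{To} then replaces the convexity of the equation. The key step, Theorem \ref{thm:core}, is modelled on Zhang's arithmetic Nakai--Moishezon theorem \cite{Zh} and on Chen and Moriwaki's formula for the asymptotic minimal slope over an adelic curve \cite{CM}. A link between the $J$-equation and the invariant theory of linear systems was found earlier by Dervan and Keller \cite{DK}.

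\section{Slopes of linear series}

\subsection{Weighted vector spaces}

Fix a field extension $K/\kk$. A \emph{weight} on a finite-dimensional $K$-vector space $W$ is a function $w:W\setminus\{0\}\to\RR$ such that every set $\{w\leq x\}\cup\{0\}$ is a subspace. A basis $(e_i)$ is \emph{adapted} to $w$ if $w(\sum x_ie_i)=\max\{w(e_i):x_i\neq0\}$. Any two weights have a common adapted basis. We put $\deg w=\sum w(e_i)$.

Subspaces carry the restricted weight, and quotients carry the minimum over all lifts. A tensor product carries the weight for which the product of adapted bases is adapted, with $w(e\otimes e')=w(e)+w'(e')$.

A \emph{weighted space} is a finite-dimensional $\kk$-vector space $V$ with weights $w_1,\dots,w_n$ on $V\otimes K$. Its degree $\deg V=\sum_j\deg w_j$ is additive in exact sequences, and its slope is $s(V)=\deg V/\dim V$. Subspaces and quotients of $V$ are always defined over $\kk$. Let $s^+(V)$ be the largest slope of a nonzero quotient, with $s^+(0)=-\infty$.

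We call $V$ \emph{semi-stable} if $s^+(V)=s(V)$, or equivalently if no subspace has smaller slope. The degree is submodular on subspaces. So $V$ has a Harder--Narasimhan filtration, with semi-stable graded pieces of increasing slopes, the last slope being $s^+(V)$. Its first step $V_1$ satisfies $s^+(V_1)\leq s(V)$. A \emph{contraction} is a $\kk$-linear map that increases none of the weights.

\begin{prop}\label{prop:linear}\
\begin{enumerate}
\item If $V\to W$ is a surjective contraction, then $s^+(W)\leq s^+(V)$.
\item If $V'\to V$ is a contraction with cokernel $V''$, then $s^+(V)\leq\max\{s^+(V'),s^+(V'')\}$.
\item $s^+(V\otimes W)\leq s^+(V)+s^+(W)$.
\end{enumerate}
\end{prop}

\begin{proof}
A quotient of $W$ is a quotient of $V$ with possibly smaller weights, which gives (1). A quotient of $V$ is an extension of a quotient of $V''$ by the image of $V'$, so (2) follows from (1). By (2) and the Harder--Narasimhan filtrations, (3) reduces to semi-stable $V$ and $W$. That case is the tensor product theorem, proved in Appendix \ref{app}.
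\end{proof}

\subsection{Vanishing along generic sections}

Let $Y$ be a projective $\kk$-scheme of dimension at most $n$. Let $H$ be a line bundle generated by a linear map $B\to H^0(Y,H)$, with $B$ finite-dimensional. Take $K=\kk(B^n)$, and let $b_1,\dots,b_n\in B\otimes K$ be the tautological elements. Let $I_j\subset\sO_{Y_K}$ be the ideal of $Y_j=\{b_1=\dots=b_j=0\}$. We use the same letter for a coherent sheaf on $Y$ and for its pull-back to $Y_K$.

\begin{lem}\label{lem:generic}
On coherent sheaves defined over $\kk$, the functor $\sF\mapsto I_j^t\sF$ is exact. It commutes with direct images under projective morphisms $Y'\to Y$. Moreover
$$I_j^t\sF/I_j^{t+1}\sF\simeq(\sF|_{Y_j}\otimes H^{-t})^{\oplus\binom{t+j-1}{j-1}} .$$
\end{lem}

\begin{proof}
The surjection $B\otimes\sO_Y\to H$ splits locally. So over a small open set $U\subset Y$ we have $U\times B^n\simeq U\times\mathbb A^N$, with $b_1,\dots,b_n$ among the coordinates. There the pull-back of $\sF$ is the module of polynomials with coefficients in $\sF$. The submodule $I_j^t\sF$ is spanned by the monomials of degree at least $t$ in $b_1,\dots,b_j$. All three assertions are clear in this description, and they survive localization at the generic point of $B^n$.
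\end{proof}

Fix $\vep>0$ and put $a_j=(j+1)!\,c_j/\vep^{j+1}$. For a section $f$ of $\sF$ over $Y_K$, let $\ord_jf=\sup\{t:f\in H^0(I_j^t\sF)\}$. For $r\geq0$, let $H^0(\sF)_r$ denote $H^0(Y,\sF)$ with the weights
$$w_j(f)=a_j\,(r-\ord_jf)_+ .$$
Pull-backs and maps of sheaves induce contractions. Since $(x+y)_+\leq x_++y_+$, the multiplication map
$$H^0(M)_r\otimes H^0(M')_{r'}\to H^0(M\otimes M')_{r+r'}$$
for line bundles $M,M'$ is also a contraction.

Given a line bundle $L$, we write $R_k(\sF)=H^0(\sF\otimes L^k)_{\vep k}$, and $R_k(Z)=R_k(Z,L)$ when $\sF=\sO_Z$. If $L$ is a $\QQ$-line bundle, $k$ is taken sufficiently divisible. Lemma \ref{lem:generic} gives
\begin{equation}\label{eq:degree}
\deg R_k(\sF)\leq\sum_{j=1}^na_j\sum_{t\geq0}(\vep k-t)_+\binom{t+j-1}{j-1}h^0(Y_j,\sF\otimes L^k\otimes H^{-t}).
\end{equation}

We use Fujita's vanishing theorem \cite{Fuj}, which holds over any field. It says that for $L$ ample and $\sF$ coherent there is $k_0$ with $H^i(\sF\otimes L^k\otimes N)=0$ for all $i>0$, all $k\geq k_0$ and all nef line bundles $N$.

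\begin{lem}\label{lem:exact}
Suppose that $L-\vep H$ is ample. For each $\sF$, equality holds in \eqref{eq:degree} when $k$ is large. If $0\to\sF'\to\sF\to\sF''\to0$ is exact, then for large $k$
$$0\to R_k(\sF')\to R_k(\sF)\to R_k(\sF'')\to0$$
is exact, and the outer terms carry the restricted and the quotient weights.
\end{lem}

\begin{proof}
For $0\leq t\leq\vep k+1$ we can write $kL-tH=k'L+N$, with $N$ nef and $k'\to\infty$ uniformly in $t$. By Fujita's theorem for $I_j\sF$, sections of $\sF\otimes L^k\otimes H^{-t}$ extend from $Y_j$ to $Y_K$. Multiplying by monomials in $b_1,\dots,b_j$, we see that $H^0(I_j^t\sF\otimes L^k)$ surjects onto the sections of the $t$-th graded piece. This gives equality in \eqref{eq:degree}. By induction on $t$ it also gives
$$H^1(I_j^t\sF\otimes L^k)\hookrightarrow H^1(\sF\otimes L^k)=0.$$
The second assertion follows from this vanishing for $\sF'$ and the exactness in Lemma \ref{lem:generic}.
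\end{proof}

\begin{lem}\label{lem:asymptotic}
Let $L$ be ample and let $Z\subset Y$ be a subvariety. Then
$$\limsup_{k\to\infty}\frac{s(R_k(Z))}k\leq\mu(Z,L).$$
If $L-aH$ is nef on $Z$ for some $a>\vep$, then also
$$\liminf_{k\to\infty}\frac{s(R_k(Z))}k\geq(1-\vep/a)^n\mu(Z,L).$$
\end{lem}

\begin{proof}
Let $p=\dim Z$. The scheme $Z_j$ is empty for $j>p$, and has class $H^j\cdot Z$ otherwise. Our choice of $a_j$ means that
$$a_j\int_0^\vep(\vep-u)\frac{u^{j-1}}{(j-1)!}\,du=c_j .$$
For the upper bound, insert $h^0(Z_j,L^k\otimes H^{-t})\leq h^0(Z_j,L^k)$ in \eqref{eq:degree}.

For the lower bound, $L-\vep H$ is ample on $Z$. By Lemma \ref{lem:exact}, Fujita's theorem and Riemann--Roch,
$$\lim_{k\to\infty}\frac{\deg R_k(Z)}{k^{p+1}}=\sum_{j\leq p}a_j\int_0^\vep(\vep-u)\frac{u^{j-1}}{(j-1)!}\,\frac{(L-uH)^{p-j}\cdot H^j\cdot Z}{(p-j)!}\,du .$$
It remains to note that $L-uH-(1-\vep/a)L$ is nef on $Z$ for $0\leq u\leq\vep$.
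\end{proof}

\subsection{From subvarieties to linear series}

We now show that subvarieties control the slopes of \emph{all} quotients of the space of sections.

\begin{thm}\label{thm:core}
Let $L$ be a line bundle on $X$ with $L-\vep H$ ample. Then for every coherent sheaf $\sF$,
$$\limsup_{k\to\infty}\frac{s^+(R_k(\sF))}k\leq\mmax(X,L).$$
\end{thm}

\begin{proof}
We use induction on the dimension of the support, starting from $\sF=0$. The sheaf $\sF$ has a finite filtration with quotients $\sO_Z\otimes L^m$, where $m\in\mathbb Z$ and $Z$ is a subvariety of its support. The spaces $R_k(\sO_Z\otimes L^m)$ and $R_{k+m}(Z)$ coincide, and their weights differ by a bounded amount. By Lemma \ref{lem:exact} and Proposition \ref{prop:linear}(2), we may therefore assume that $\sF=\sO_Z$.

Fix $\la>\mmax(X,L)$. By Lemma \ref{lem:asymptotic} there is $k_0$ with $R_{k_0}(Z)\neq0$ and $s(R_{k_0}(Z))\leq k_0\la$. Let $V$ be the first step of its Harder--Narasimhan filtration, so that $s^+(V)\leq k_0\la$. Let $\fa\subset\sO_Z$ be the base ideal of $V$, which is nonzero. By Serre vanishing, the sequence
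$$V\otimes R_{k-k_0}(Z)\to R_k(Z)\to R_k(\sO_Z/\fa)\to0$$
is exact for large $k$. The first map is a contraction, and the last space carries the quotient weights by Lemma \ref{lem:exact}. By induction, $s^+(R_k(\sO_Z/\fa))\leq k\la$ for large $k$. Proposition \ref{prop:linear} now gives
$$s^+(R_k(Z))-k\la\leq\max\big\{s^+(R_{k-k_0}(Z))-(k-k_0)\la,\ 0\big\}$$
for all large $k$. Hence $s^+(R_k(Z))-k\la$ is bounded above.
\end{proof}

\subsection{From linear series to subvarieties}

In the other direction, a single linear series bounds the slopes of all subvarieties.

\begin{lem}\label{lem:converse}
Let $\la>0$ satisfy $2\vep\la<c_1$, and let $k,k_1\geq1$. Let $M$ and $A$ be line bundles on $Y$. Let $V\to H^0(M)_{\vep k}$ be a contraction with $s^+(V)<k\la$, and let $U\subset H^0(Y,A)$. Assume that $V$ generates $M$, that $U$ generates $A$, and that together they embed $Y$ in $\PP(V)\times\PP(U)$. Then for large $m$ the ample class $L_m=(mM+A)/(mk+k_1)$ satisfies
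$$\mu(Z,L_m)\leq(1-\vep\la/c_1)^{-n}\la$$
for all subvarieties $Z\subset Y$.
\end{lem}

\begin{proof}
Give $U$ the weights of $H^0(A)_{\vep k_1}$. Put $V'=V^{\otimes m}\otimes U$ and $k'=mk+k_1$. For large $m$ we have $s^+(V')\leq k'\la$. Since $V'$ embeds $Y$, the contraction $V'^{\otimes i}\to R_{ik'}(Z,L_m)$ is surjective for large $i$. Hence, for each $Z$,
\begin{equation}\label{eq:slopebound}
s(R_l(Z,L_m))\leq l\la\qquad\text{for all large multiples $l$ of $k'$.}
\end{equation}

First let $Z$ be a curve, with $d=L_m\cdot Z$ and $h=H\cdot Z$. Suppose that $d\leq\vep h$. The sections with $\ord_1\geq\vep l/2$ then span a space of dimension at most $ld/2+1$. So at least $ld/2-O(1)$ members of an adapted basis have $w_1\geq a_1\vep l/2=c_1l/\vep$. This gives $s(R_l(Z,L_m))/l\geq c_1/(2\vep)-o(1)$, contradicting \eqref{eq:slopebound}.

Therefore $d>\vep h$. The formula in the proof of Lemma \ref{lem:asymptotic} now shows that $s(R_l(Z,L_m))/l\to c_1h/d$, and so $c_1h\leq\la d$. Thus $L_m-(c_1/\la)H$ is nef. For arbitrary $Z$, combine \eqref{eq:slopebound} with Lemma \ref{lem:asymptotic} for $a=c_1/\la$.
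\end{proof}

\begin{cor}\label{cor:model}
Let $L$ be an ample line bundle on $X$, and let $0<2\vep\la<c_1$. Suppose that some nonzero subspace $V\subset R_k(X)$ has $s(V)<k\la$. Then there is a modification $(X',L')$ with $L'$ ample and $\mmax(X',L')\leq(1-\vep\la/c_1)^{-n}\la$.
\end{cor}

\begin{proof}
Replacing $V$ by the first step of its Harder--Narasimhan filtration, we may assume that $s^+(V)<k\la$. Let $\pi:X'\to X$ be the blow-up of the base ideal $\fa$ of $V$, with $\fa\sO_{X'}=\sO(-E)$. Then $X'\subset X\times\PP(V)$, and $V$ generates $M=k\pi^*L-E$. Lemma \ref{lem:generic} gives $\fa\cap I_j^t=I_j^t\fa$, so $V\to H^0(M)_{\vep k}$ is a contraction.

Choose $k_1$ with $L^{k_1}$ very ample. Apply Lemma \ref{lem:converse} with $A=k_1\pi^*L$ and $U=H^0(X,L^{k_1})$. The resulting class is $L_m=\pi^*L-\frac m{mk+k_1}E$.
\end{proof}

\section{Stability and extreme slopes}

\subsection{First observations}

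\begin{lem}\label{lem:elementary}
Let $L$ be a nef class on $X$.
\begin{enumerate}
\item $\mmax(Y,f^*L)\leq\mmax(X,L)$ for every morphism of varieties $f:Y\to X$.
\item $\mmax(X,L+A)\leq\mmax(X,L)$ for every nef class $A$.
\item If $c\geq\mmax(X,L)$, then $cL-c_1H$ is nef.
\item For $L$ ample, $\mmax(X,L)$ is continuous in $(L,H,c_1,\dots,c_n)$. It does not decrease if a coefficient $c_j$ is increased or a nef class is added to $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the projection formula. For (2), expand $e^{L+A}$ in powers of $A$, and note that $A^i\cdot Z$ is numerically a limit of effective cycles. Part (3) is the inequality $P_c\geq0$ on curves. For (4), a small perturbation of $L$ or $H$ lies between $-\eta L$ and $\eta L$ in the nef order. It therefore changes each number $L^{p-j}\cdot H^j\cdot Z$ by $O(\eta)\,L^p\cdot Z$, uniformly in $Z$. The monotonicity is clear.
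\end{proof}

Replacing $(L,H)$ by $(mL,mH)$ changes no slope. So rational ample classes may always be treated as very ample line bundles.

If $(X',L')$ is a modification, then $\pi^*L-(1-\eta)L'$ is big for $\eta>0$. Hence $L'$ is a limit of rational ample classes $L''$ with $\pi^*L-L''$ big. Such classes therefore suffice to compute $\zmin$.

\subsection{Proof of Theorem \ref{thm:general}}

\emph{Convexity.} First let $L_0,L_1,H$ be very ample line bundles. Put $L=(L_0+L_1)/2$ and take $\vep$ small. For each subvariety $Z$ and large $k$, the contraction
$$R_k(X,L_0)\otimes R_k(X,L_1)\to R_{2k}(Z,L)$$
is surjective, by Serre vanishing on $X\times X$. Apply Proposition \ref{prop:linear}, Theorem \ref{thm:core} and Lemma \ref{lem:asymptotic}, and let $\vep\to0$. We obtain
$$2\mu(Z,L)\leq\mmax(X,L_0)+\mmax(X,L_1).$$
By Lemma \ref{lem:elementary}(4), $\mmax$ is then convex on the ample cone, for every nef $H$. For $L$ nef and $A$ ample, Lemma \ref{lem:elementary}(2) and the continuity of each $P_c(Z,\cdot)$ give $\mmax(X,L)=\lim_{\eta\downarrow0}\mmax(X,L+\eta A)$. So convexity extends to the nef cone.

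\smallskip
\emph{Comparison.} Add a small ample class to $L$ to make it rational. This does not increase $\mmax$, and it makes $\pi^*L-L'$ big. Next replace $L'$ and $H$ by nearby rational ample classes. By Lemma \ref{lem:elementary}(4), this requires only an arbitrarily small increase of $c$. After scaling, it is enough to treat very ample line bundles $L,L',H$ such that $\pi^*L-L'$ has a nonzero section $e$. Fix a small $\vep$.

Let $\sF=\pi_*\sO_{X'}$. By Lemma \ref{lem:generic}, $R_k(\sF)=R_k(X',\pi^*L)$ as weighted spaces. Multiplication by $e^k$ is thus an injective contraction $R_k(X',L')\to R_k(\sF)$. Its cokernel has slope at most $k(c+o(1))$ by Theorem \ref{thm:core}. Hence
$$\deg R_k(\sF)\leq\deg R_k(X',L')+k(c+o(1))\big(\dim R_k(\sF)-\dim R_k(X',L')\big).$$
The sheaf $\sF/\sO_X$ has smaller support, so Lemma \ref{lem:exact} gives $\deg R_k(\sF)=\deg R_k(X)+O(k^n)$. Divide by $k^{n+1}$. Use the lower bound of Lemma \ref{lem:asymptotic} on $X$ and the upper bound on $X'$. Letting $k\to\infty$ and then $\vep\to0$ gives
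$$\int_X\Ga e^L\leq\int_{X'}\Ga e^{L'}+c\,\big(v(X,L)-v(X',L')\big),$$
which is the assertion.

\smallskip
\emph{Existence.} Suppose first that $L$ and $H$ are very ample line bundles and that $c_1>0$. Fix $\la$ with $\mu(X,L)<\la<\mu(X,L)+\delta$. For any $\vep$, Lemma \ref{lem:asymptotic} gives $s(R_k(X))<k\la$ for large $k$. If $\vep$ is small, Corollary \ref{cor:model} provides the modification.

In general, increase $c_1$ slightly, and add a small ample class to $H$ to make it rational. Choose a rational ample class $L_1$ near $L$ with $L-L_1$ ample. Apply the first case to these data, and add $\pi^*(L-L_1)$ to the resulting class. By Lemma \ref{lem:elementary}, neither this addition nor the return to the original $\Ga$ increases $\mmax$. \qed

\subsection{Proof of Theorem \ref{thm:unstable}}

From now on $\Ga=H$ unless stated otherwise. The next proposition is an algebraic form of a strict subsolution. To obtain it we translate $L$ by a multiple of $H$. This creates a positive coefficient in top degree, which proper subvarieties do not see.

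\begin{prop}\label{prop:strict}
Let $n\geq2$, let $L$ be ample, and let $H$ be nef with $H^n>0$. Suppose that
$$c\geq\mmax(X,L),\qquad 0<a\leq\frac1{2c},\qquad 0<\theta\leq\frac{a^{n-1}}{2(n-1)!},$$
and put $\eta=2^{-n-1}\theta H^n/v(X,L)$. Then there is a modification $(X',L')$, with $L'$ ample, such that
$$\mu(Z,L')\leq c-\eta\quad\text{for all }Z\subsetneq X',\qquad\mu(X',L')\leq c+\frac{n!\,\theta}{a^n}.$$
\end{prop}

\begin{proof}
The class $L_0=L-aH$ is ample by Lemma \ref{lem:elementary}(3). Define
$$\Ga'=c-(c-H)e^{aH}-\theta H^n=\sum_{j=1}^n\frac{a^{j-1}(j-ca)}{j!}H^j-\theta H^n .$$
Its coefficients are nonnegative, and the first one is $1-ca\geq ca$. We write $\mu'$ for slopes with respect to $\Ga'$. Since
$$\int_X(c-\Ga')e^{L_0}=P_c(X,L)+\theta H^n\geq\theta H^n,$$
we have $\mu'(X,L_0)\leq c-2^{n+1}\eta$. By Theorem \ref{thm:general}(3), there is a modification $(X',L_0')$ of $(X,L_0)$ with $L_0'$ ample and $\mu'_{max}(X',L_0')\leq c-2^n\eta$. Put $L'=L_0'+aH$.

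By Lemma \ref{lem:elementary}(3) for $\Ga'$, the class $L_0'-aH=2L_0'-L'$ is nef. Hence $v(Z,L_0')\geq2^{-n}v(Z,L')$ for all $Z$. If $Z\neq X'$, the term $\theta H^n$ does not contribute, and
$$P_c(Z,L')=\int_Z(c-\Ga')e^{L_0'}\geq2^n\eta\,v(Z,L_0')\geq\eta\,v(Z,L').$$
Finally, $P_c(X',L')\geq-\theta H^n$ and $v(X',L')\geq a^nH^n/n!$. These give the bound on $\mu(X',L')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}(1)]
Put $c=\mmax(X,L)>0$. We show by induction on dimension that each subvariety $Y$ has a $\delta_Y>0$ such that only finitely many $Z\subset Y$ satisfy $\mu(Z)>c-\delta_Y$. This is clear if $\dim Y\leq1$.

Otherwise apply Proposition \ref{prop:strict} to $Y$. We get $\pi:Y'\to Y$, an ample class $L'=\pi^*L-E$ and $\eta>0$, such that $\mmax(Z',L')\leq c-\eta$ for all $Z'\subsetneq Y'$. Choose a proper closed subset $S\subset Y$ that contains $\pi(\operatorname{Supp}E)$ and outside which $\pi$ is an isomorphism.

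Let $Z\subsetneq Y$ be a subvariety not contained in $S$, with strict transform $Z'$. On $Z'$ put $L''=(\pi^*L+L')/2$, so that $\pi^*L-L''$ is effective. Convexity gives $\mu(Z',L'')\leq c-\eta/2$. Comparison for $Z'\to Z$ then gives
$$P_c(Z,L)\geq P_c(Z',L'')\geq\frac\eta2\,v(Z',L'')\geq2^{-n-1}\eta\,v(Z,L).$$
So every $Z\subset Y$ with $\mu(Z)>c-2^{-n-1}\eta$ either equals $Y$ or lies in $S$. We conclude by applying the induction hypothesis to the components of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}(2)]
For $n=1$ take $(X',L')=(X,L)$. For $n\geq2$, fix $a=1/(2\zmin+2)$ and a small $\theta>0$, and put $\eta=2^{-n-1}\theta H^n/v(X,L)$. Choose $c$ with
$$\zmin<c<\zmin+\min\{1,\theta,\eta\}.$$
Some ample modification has slope less than $c$. Applying Theorem \ref{thm:general}(3) to it, we get an ample modification $(X_1,L_1)$ with $\mmax(X_1,L_1)\leq c$.

Now apply Proposition \ref{prop:strict} to $(X_1,L_1)$, noting that $v(X_1,L_1)\leq v(X,L)$. The resulting pair is a modification of $(X,L)$, and for all $Z\subsetneq X'$ it satisfies
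$$\mu(Z,L')\leq c-\eta<\zmin\leq\mu(X',L')\leq\zmin+\theta+\frac{n!\,\theta}{a^n}.$$
So it is stable, and its slope is at most $\zmin+\delta$ when $\theta$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nakai}}

Assume (a). Comparison with $c=\mu$ gives $P_\mu(X',L')\leq P_\mu(X,L)=0$ for every modification. This is (b).

For (c), note that $\sJ_H(\sX,\sL)=-n!\,P_\mu(\sX,\sL)/L^n$. Since $P_\mu(X,L)=0$, this number is unchanged when a multiple of the fibre class $\Phi$ is added to $\sL$. So we may assume that $\sL$ is nef. For large $b$ the class $L+b\Phi-\sL$ is effective. By Lemma \ref{lem:elementary}(1) and (2), $\mmax(X\times\PP^1,L+b\Phi)\leq\mu$. Comparison now gives
$$P_\mu(\sX,\sL)\leq P_\mu(X\times\PP^1,L+b\Phi)=b\,P_\mu(X,L)=0 ,$$
which is (c).

The converse implications are the blow-up computations of \cite{LS,DMS}. Let $\tilde Y$ be the blow-up of a variety $Y$ along a subvariety $Z$ of codimension $q\geq1$, with exceptional divisor $E$. The Segre class of $Z$ in $Y$ is the direct image of $\sum_{i\geq1}(-1)^{i-1}E^i$. Its top-dimensional term is $e[Z]$, where $e\geq1$ is the multiplicity of $Y$ along $Z$ \cite[\S\S4.2, 4.3]{Ful}. Hence
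$$P_\mu(\tilde Y,L-tE)=P_\mu(Y,L)-\frac{e\,t^q}{q!}P_\mu(Z,L)+O(t^{q+1}).$$
Suppose that $\mu(Z)>\mu$, so that $P_\mu(Z,L)<0$, and take $t>0$ small. With $Y=X$ we obtain $\zmin<\mu$. With $Y=X\times\PP^1$ and centre $Z\times\{0\}$ we obtain a test configuration with $\sJ_H<0$. This proves (1).

For (2), replacing $H$ by $H-\delta L$ changes $\mu(Z)$ into $\mu(Z)-\delta\dim Z$, and $\sJ_H$ into $\sJ_H-\delta\sJ_L$. Also $\sJ_L\geq0$, by (1) with $H=L$. So in the definition of uniform stability we may take $\delta$ small enough that $H-\delta L$ is ample. By (1), uniform $J$-stability is then equivalent to the existence of $\delta>0$ with
$$\mu(Z)\leq\mu-\delta\,(n-\dim Z)\qquad\text{for all }Z\subset X .$$
By Theorem \ref{thm:unstable}(1), this is equivalent to $J$-slope stability. \qed

\section{Restriction to a general divisor}

In this section and the next, only the weight $w_1$ is nonzero, and $a_1=2/\vep^2$. We write $b$ for the generic section of $H$. For a subspace or a quotient $W$ of $R_k(X)$, let $W^t\subset W\otimes K$ be the subspace induced by $b^tH^0(L^k\otimes H^{-t})$. Then
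\begin{equation}\label{eq:layer}
\deg W=\frac2{\vep^2}\int_0^{\vep k}\codim W^{\lceil t\rceil}\,dt .
\end{equation}

\subsection{A rough restriction estimate}

The following argument adapts Green's induction \cite{Gr}. Let $Y$ be a projective scheme over a field, with $L$ ample and $H$ very ample. Let $V\subset H^0(Y,L^k\otimes H^{-i})$ be a subspace, defined over any extension field. Take sections $g_1,g_2,\dots$ of $H$ that are independent and generic over this extension, and put
$$V_t=\{f\in H^0(L^k\otimes H^{-i-t}):g_1\cdots g_tf\in V\}.$$
Let $x_t=\codim V_t$. Let $y_t$ be the codimension of the restriction of $V_t$ to a further generic member of $|H|$.

\begin{lem}\label{lem:rough}
Let $a>0$ be such that $L-aH$ is ample. There is a constant $C$, independent of $V$ and of its field of definition, such that for $k\geq C$ and $i,t\geq0$ with $i+t\leq ak$,
$$x_t-x_{t+1}=y_t,\qquad y_{t+1}\geq(1-C/k)\,y_t,\qquad y_0\leq Cx_0/k .$$
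\end{lem}

\begin{proof}
We use induction on $\dim Y$. In dimension zero all $y_t$ vanish and there is nothing to prove. Choose $a'>a$ with $L-a'H$ ample, and let $i+t\leq a'k$. For large $k$, Fujita's theorem makes the restriction maps below surjective on complete spaces of sections. The sequence for restriction to $\{g_{t+1}=0\}$ then gives the first identity.

Let $D'$ be another generic member of $|H|$. The space $U=V_t|_{D'}$ has codimension $y_t$. The same sequence on $D'$ gives
$$y_t=\codim\{f:g_{t+1}f\in U\}+\codim U|_{D'\cap\{g_{t+1}=0\}} .$$
The first space on the right contains $V_{t+1}|_{D'}$, so its codimension is at most $y_{t+1}$. The scheme $D'$ is a fixed scheme over the function field of $|H|$. By induction, the second term is at most $C'y_t/k$. This proves the second inequality. The third follows from
$$x_0\geq\sum_{t\leq(a'-a)k}y_t\geq y_0\sum_{t\leq(a'-a)k}(1-C'/k)^t .\qedhere$$
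\end{proof}

\subsection{Proof of Theorem \ref{thm:green}}

The rank of the restriction of a given $V$ to a general divisor equals its rank for the generic divisor.

\smallskip
\emph{The maximal slope.} Fix $a$ as in Lemma \ref{lem:rough}, and let $\vep<a$. Let $V\subsetneq R_k(X)$, with $x=\codim V$ and $y=\codim V|_D$. For large $k$ and $t\leq\vep k+1$, the lemma gives
$$\codim\big(V+g_1\cdots g_tH^0(L^k\otimes H^{-t})\big)=x_0-x_t\geq(1-C\vep)\,ty .$$
This codimension can only increase when all the $g_i$ are specialized to $b$. By \eqref{eq:layer} and Theorem \ref{thm:core},
$$(1-C\vep)k^2y\leq\deg(R_k(X)/V)\leq k(\mmax+o(1))\,x,$$
uniformly in $V$. Since $C$ does not depend on $\vep$, the upper limit in the first formula is at most $\mmax$.

Conversely, let $V$ consist of the sections vanishing on a subvariety $Z$. For large $k$ we have $x=h^0(Z,L^k)$ and $y=h^0(Z\cap D,L^k)$. Hence $ky/x\to\mu(Z)$, and the first formula follows.

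\smallskip
\emph{The minimal slope.} Now write $x=\dim V>0$ and $y=\dim V|_D$. A section vanishing on each divisor $\{g_i=0\}$, $i\leq t$, is divisible by $g_1\cdots g_t$. So the sections divisible by this product have codimension at most $ty$ in $V$. This codimension can only decrease when the $g_i$ are specialized to $b$. By \eqref{eq:layer},
$$\frac{s(V)}k\leq\Big(1+\frac2{\vep k}\Big)\frac{ky}x .$$
Suppose that the lower limit in the second formula is less than some $\la<\zmin$. Then for every $\vep$ there are $k$ and $V$ with $s(V)<k\la$. For small $\vep$, Corollary \ref{cor:model} gives a modification of slope less than $\zmin$, which is impossible.

Conversely, let $L'$ be an ample $\QQ$-line bundle on a birational model $\pi:X'\to X$, with $\pi^*L-L'$ big. For divisible $k$, a nonzero section of $k(\pi^*L-L')$ embeds $H^0(X',kL')$ in $H^0(X',k\pi^*L)$. Let $V$ be the intersection of its image with $H^0(X,L^k)$. Then
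$$x=h^0(X',kL')+O(k^{n-1}),\qquad y\leq h^0(\pi^{-1}D,kL'),$$
where the inequality uses Lemma \ref{lem:generic}. So $ky/x\leq\mu(X',L')+o(1)$. Multiplication by one of finitely many fixed sections of powers of $L$ extends this bound to all large $k$. Taking the infimum over $L'$ finishes the proof. \qed

\section{Semi-stable reduction}

The construction follows the pattern of Langton's theorem \cite{La}. We choose a lattice of sections whose reduction is no more unstable than the generic fibre.

\subsection{The choice of a lattice}

Let $B$ be a finite-dimensional $\kk$-vector space. Let $\fo_B$ be the local ring of $B\times\operatorname{Spec}\fo$ at the generic point of the special fibre. It is a discrete valuation ring with fraction field $F(B)$ and residue field $\kk(B)$.

Let $V$ be a finite-dimensional $F$-vector space, with subspaces $V^1\supset\dots\supset V^r$ of $V\otimes F(B)$. These make $V_{\bar F}$ a weighted space over $\bar F$, with $w(f)=a_1\#\{t:f\notin V^t\}$. For a lattice $\La\subset V$, the reductions of the modules $V^t\cap(\La\otimes\fo_B)$ make $\bar\La=\La/\varpi\La$ a weighted space over $\kk$ in the same way.

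\begin{lem}\label{lem:lattice}
After a finite extension of $F$, there is a lattice $\La$ with $s^+(\bar\La)=s^+(V_{\bar F})$.
\end{lem}

\begin{proof}
Suppose first that $V_{\bar F}$ is semi-stable. Choose Pl\"ucker vectors of the $V^t$ whose coordinates are polynomials on $B$. Their tensor product is a vector
$$p\in F[B]_{\leq d}\otimes\bigotimes_t{\textstyle\bigwedge^{\dim V^t}}V$$
for some $d$. Let $SL(V)$ act trivially on the first factor. The weight of a one-parameter subgroup on $p$ depends only on which Pl\"ucker coordinates are nonzero in a diagonalizing basis. So, exactly as for products of Grassmannians, the Hilbert--Mumford criterion says that $p$ is semi-stable if and only if
$$\sum_t\frac{\dim(U\cap V^t)}{\dim U}\leq\sum_t\frac{\dim V^t}{\dim V}\qquad\text{for all }0\neq U\subset V_{\bar F}.$$
Here the intersections are taken over $\bar F(B)$. This condition is the semi-stability of $V_{\bar F}$.

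We use semi-stable replacement \cite[Lemma 5.3]{Mu}. It says that a semi-stable $F$-point of a projectivized representation of a reductive $\kk$-group has, after a finite extension of $F$, a translate with semi-stable reduction. We thus get a lattice $\La$ for which $p$, scaled to be primitive, has semi-stable reduction. This reduction is the product of the Pl\"ucker vectors of the reduced subspaces. By the same criterion $\bar\La$ is semi-stable, and its slope is that of $V_{\bar F}$.

In general, extend $F$ so that the Harder--Narasimhan filtration $(V_i)$ is defined over it, and so that each graded piece $G_i$ has a lattice $\La_i$ as above. Split the filtration and put $\La=\bigoplus_i\varpi^{Ni}\La_i$. Lift a basis of $G_i^t\cap(\La_i\otimes\fo_B)$ to $V^t\cap V_i$, and multiply the lifts by $\varpi^{Ni}$. For large $N$, their components in the summands $G_{i'}$ with $i'<i$ reduce to zero. Hence $\bar\La=\bigoplus\bar\La_i$ as a weighted space, and the lemma follows.
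\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}

After passing to a model dominating $\sX$, we may assume that some power $L^{k_1}$ extends to a very ample line bundle $\mathcal A$ on $\sX$. To obtain such a model, start from a model on which a power of $L$ extends to an ample bundle, and blow up a suitable ideal supported on its special fibre. Choose a finite-dimensional $\kk$-subspace $B\subset H^0(\sX,\sH)$ that generates $\sH$.

Put $\la=\mmax+\delta/2$. Fix a small rational $\vep>0$ such that $L-\vep\sH|_X$ is ample, $2\vep\la<1$ and $(1-\vep\la)^{-n}\la\leq\mmax+\delta$. Apply Theorem \ref{thm:core} over $\bar F$. We find $k$ such that $r=\vep k$ is an integer, $L^k$ is very ample and $s^+(R_k(X_{\bar F}))<k\la$. After a finite extension, Lemma \ref{lem:lattice} gives a lattice $\La\subset H^0(X,L^k)$ with $s^+(\bar\La)<k\la$.

Let $\sX'$ be the closure of $X$ in $\sX\times\PP(\La)$. Let $Y$ be its special fibre and $\mathcal M$ the restriction of $\sO_{\PP(\La)}(1)$. The generic section $b$ is not a zero divisor on $Y_{\kk(B)}$. So the subscheme $\{b^t=0\}$ of $\sX'\otimes\fo_B$ is flat over $\fo_B$. An element of $\La\otimes\fo_B$ that is divisible by $b^t$ on the generic fibre is therefore divisible by $b^t$ on all of $\sX'\otimes\fo_B$. This shows that $\bar\La\to H^0(\mathcal M|_Y)_{\vep k}$ is a contraction.

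Now apply Lemma \ref{lem:converse} to $Y$, with $V=\bar\La$ and $U=H^0(Y,\mathcal A)$. For large $m$, the ample $\QQ$-line bundle
$$\sL=\frac{m\mathcal M+\mathcal A}{mk+k_1}$$
extends $L$, and every subvariety of $Y$ has slope at most $\mmax+\delta$. \qed

\appendix

\section{The tensor product theorem}\label{app}

The following result is due to Faltings--W\"ustholz \cite{FW} in characteristic zero. The argument is that of Totaro \cite{To}, which rests on Kempf's optimal destabilizing filtration. We include it because we need several weights over a transcendental extension.

\begin{prop}
If the weighted spaces $V$ and $W$ are semi-stable, then so is $V\otimes W$.
\end{prop}

\begin{proof}
Let $w_j$ and $w_j'$ be the weights of $V$ and $W$. After adding constants, we may assume that each has degree zero. Fix a nonzero subspace $S\subset V\otimes W$. For weights $\alpha$ on $V\otimes K$ and $\beta$ on $W\otimes K$, let $d(\alpha,\beta)$ be the degree of their tensor product on $S\otimes K$. We must show that $\sum_jd(w_j,w_j')\geq0$.

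Fix bases of $V\otimes K$ and $W\otimes K$, and consider the weights adapted to them. Then $d(\alpha,\beta)$ is the largest weight of a nonzero Pl\"ucker coordinate of $S$. So it is a maximum of linear forms in the values of $\alpha$ and $\beta$ on the bases. As the bases vary, only finitely many such functions occur. Therefore
$$d(\alpha,\beta)+\tfrac12\big(|\alpha|^2+|\beta|^2\big)$$
attains a minimum, where $|\alpha|^2=\sum\alpha(e_i)^2$ in an adapted basis.

The pairs of bases with a given set of nonzero Pl\"ucker coordinates form a locally closed set defined over $\kk$. If this set has a $K$-point, it has a $\kk$-point, because $\kk$ is algebraically closed. So there is a minimizer $(\alpha,\beta)$ defined over $\kk$.

Fix $j$. Choose a basis $(e_i)$ adapted to both $\alpha$ and $w_j$, and a basis adapted to both $\beta$ and $w_j'$. Form $(\alpha+tw_j,\beta+tw_j')$ in these bases, for $t>0$. Sublinearity of $d$ and minimality give, as $t\to0$,
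$$d(w_j,w_j')\geq-\langle\alpha,w_j\rangle-\langle\beta,w_j'\rangle,\qquad\langle\alpha,w_j\rangle=\sum_i\alpha(e_i)w_j(e_i).$$
Let $V_x\subset V$ be the $\kk$-subspace on which $\alpha\leq x$. Since $\deg w_j=0$, summation by parts gives
$$-\sum_j\langle\alpha,w_j\rangle=\int_\RR\deg V_x\,dx .$$
This is nonnegative because $V$ is semi-stable of degree zero. The same holds for $W$, and so $\sum_jd(w_j,w_j')\geq0$.
\end{proof}

\end{document}
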